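\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Bl}{\mathcal{B}\ell}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title[Infinitely Many Higher-Order Linking Forms]{Infinitely Many Higher-Order Linking Forms on One Alexander Module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq1$ and every knot $K$ with nontrivial Alexander polynomial, we find infinitely many hyperbolic knots that have the linking forms of $K$ in orders below $n$, share one $n$th-order Alexander module, and have pairwise non-isomorphic $n$th-order linking forms. Leidy \cite{L} had found pairs of knots of this type. We prove that the agreement of the modules cannot in general be extended to order $n+1$. We also find arbitrarily large finite families of knots with the same group whose linking forms first differ in order $n$.
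\end{abstract}

\maketitle

\section{Introduction}

The Alexander module of a knot does not determine its Blanchfield form, as Trotter \cite{T} showed. These two invariants are the case $n=0$ of Cochran's higher-order Alexander modules $\A_n(K)$ and linking forms $\Bl_n(K)$ \cite{C}, which grew out of \cite{COT}. Answering a question of Cochran, Leidy \cite{L} found for each $n$ a pair of knots whose modules agree through order $n$ and whose linking forms agree below order $n$ but not in order $n$. For $n\geq1$, her pairs are satellites built from a fibered knot. We replace the pair by an infinite family and the fibered knot by any knot with Alexander polynomial $\Delta_K\neq1$. Write $\Gamma_k(K)=G/G^{(k+1)}$, where $G^{(i)}$ is the derived series of the knot group.

\begin{main}
Let $n\geq1$ and let $K$ be a knot with $\Delta_K\neq1$. There are infinitely many hyperbolic knots $K_1,K_2,\dots$ with the following properties.
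\begin{enumerate}
\item The groups $\Gamma_{n+1}(K_j)$ are all isomorphic, by isomorphisms that preserve the meridian and longitude. In particular, $\A_i(K_j)\cong\A_i(K_l)$ for $0\leq i\leq n$ and all $j,l$.
\item $\Bl_i(K_j)\cong\Bl_i(K)$ for $0\leq i<n$ and all $j$.
\item $\Bl_i(K_j)\ncong\Bl_i(K_l)$ for all $i\geq n$ and $j\neq l$.
\end{enumerate}
\end{main}

In (3), an isomorphism is allowed to identify the coefficient groups in any way. Neither hypothesis can be dropped. If $\Delta_K=1$, then (2) forces all the modules of $K_j$ to vanish. For $n=0$, the finiteness results of Bayer-Fluckiger, Kearton and Wilson \cite{BKW} leave only finitely many Blanchfield forms on a given module.

If finite families suffice, the modules can be made to agree in every order.

\begin{theorem}\label{samegroup}
For all $n,d\geq1$, there are knots $K_0,\dots,K_d$ with isomorphic groups, hence with isomorphic modules $\A_i$ for all $i$, whose forms $\Bl_i$ are isomorphic for $i<n$ and pairwise non-isomorphic for every $i\geq n$.
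\end{theorem}

Only finitely many knots have a given group \cite{Sw,GL}, so these families cannot be infinite. One might still hope to extend part (1) of the Main Theorem to all orders. This is false, and it already fails one order higher.

\begin{theorem}\label{sharp}
Let $K$ and $K'$ be knots.
\begin{enumerate}
\item[(a)] Let $n\geq0$. If some isomorphism $\Gamma_{n+2}(K)\cong\Gamma_{n+2}(K')$ preserves the meridian and longitude, then $\Bl_n(K)\cong\Bl_n(K')$.
\item[(b)] Let $n\geq1$, $n\neq2$, and suppose that $\A_{n-1}(K)$ is isomorphic to the corresponding module of the figure-eight knot. If $\A_{n+1}(K)\cong\A_{n+1}(K')$, then $\Bl_n(K)\cong\pm\Bl_n(K')$.
\end{enumerate}
\end{theorem}

By (a), the group $\Gamma_{n+1}$ in the Main Theorem cannot be replaced by $\Gamma_{n+2}$ for any $K$ or $n$. By (b), even if the peripheral structure is ignored, the range $i\leq n$ cannot be enlarged when $K$ is the figure-eight knot and $n\neq2$. We do not settle the latter question for $n=2$. We also do not know whether some special infinite family has isomorphic modules in all orders and distinct forms $\Bl_n$.

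Apart from \cite{L}, the closest earlier result is that of Cochran and Kim \cite{CK}. For $\deg\Delta_K>2$ they found infinitely many non-concordant knots with the same group $\Gamma_n$ and peripheral structure as $K$. This fixes the modules only through order $n-1$.

We construct our knots by surgery, following Levine \cite{Le} and Rolfsen \cite{Ro}. As in \cite[\S5]{L}, we then recognize the new part of $\A_n$ by its torsion, but a choice of cyclotomic polynomial takes the place of the fibering hypothesis. Our surgery matrices are rationally congruent, so the $L^2$-signature used in \cite{L} cannot separate them. Instead we extract from $\Bl_n$ a definite integral lattice of infinite rank, which we vary by means of a matrix studied by Hambleton and Teichner \cite{HT}.

\section{Higher-Order Modules and Their Chain Complexes}

Knots are oriented and lie in the oriented $3$-sphere. Let $E$ be the exterior of $K$, based at a point of $\partial E$, and let $\mu,\lambda\in G=\pi_1E$ be the meridian and longitude. Put $R_k=\Z\Gamma_k$. The $k$th-order Alexander module is
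\[
\A_k=H_1(E;R_k)=G^{(k+1)}/G^{(k+2)}.
\]
We use left modules, converting right modules by the involution $\bar g=g^{-1}$. Vectors are rows, and $*$ denotes the conjugate transpose. A prime marks the objects belonging to a second knot $K'$.

The following facts are in \cite[\S\S2--3]{C} and rest on \cite{Str}. The group $\Gamma_k$ is poly-(torsion-free abelian), and $R_k$ is a left and right Ore domain, whose skew field of fractions we denote by $\KK_k$. The module $\A_k$ is $\Z$-torsion-free and $R_k$-torsion, and $H_i(E;R_k)=0$ for $i\geq2$. Since $E$ is homotopy equivalent to a finite aspherical $2$-complex, we may take $C_*(E;R_k)$ to be a finite free complex in degrees $0,1,2$.

Put $D_k=H^2(E;R_k)$. Poincar\'e duality gives a map
\[
b_k\colon\A_k\to H_1(E,\partial E;R_k)\cong D_k.
\]
Since $H^*(E;\KK_k)=0$, the inverse Bockstein map and evaluation give
\[
e_k\colon D_k\cong H^1(E;\KK_k/R_k)\to\Hom_{R_k}(\A_k,\KK_k/R_k).
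\]
The map $e_k$ is natural for chain maps.

\begin{definition}
The $k$th-order linking form is $\Bl_k(x,y)=(e_kb_kx)(y)$. An isomorphism $\A_k(K)\cong\A_k(K')$ consists of a group isomorphism $\theta\colon\Gamma_k\to\Gamma_k'$ and a $\theta$-semilinear bijection $\phi$. It is an isomorphism of linking forms if $\Bl_k'(\phi x,\phi y)=\theta\Bl_k(x,y)$.
\end{definition}

Up to conventions of side and sign, this is the form of \cite{L}. It satisfies $\Bl_k(rx,sy)=s\Bl_k(x,y)\bar r$. If $x=\partial\alpha$ for a $2$-chain $\alpha$ over $\KK_k$, then $\Bl_k(x,y)$ is, up to a universal sign, the equivariant intersection number of $\alpha$ and $y$.

Call a map $f\colon E'\to E$ \emph{peripheral} if it restricts to a homeomorphism of the boundaries taking $\mu',\lambda'$ to $\mu,\lambda$. Such a map has degree one.

\begin{lemma}[cf.\ {\cite[\S4]{L}}]\label{natural}
A peripheral map that induces an isomorphism on $\Gamma_k$ induces isomorphisms of the forms $\Bl_i$ for $i<k$.
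\end{lemma}

\begin{proof}
It induces an isomorphism on $\A_i$, hence on $H_1(E,\partial E;R_i)$ by the five lemma. Naturality of the cap product then gives $b_i'=f^*b_if_*$.
\end{proof}

\begin{proposition}[Kawauchi \cite{Ka}; see {\cite[Cor.~2.10]{C}} and its proof]\label{hyperbolic}
For every knot $K$ there are a hyperbolic knot $K'$ and a peripheral map $E'\to E$ inducing an epimorphism of groups with perfect kernel. This map induces isomorphisms on all $\Gamma_k$.
\end{proposition}

\begin{lemma}\label{abelian}
Suppose $\Delta_K\neq1$. As an abelian group, $\A_k$ has rank at least two, and infinite rank if $k\geq1$. It admits a nonzero homomorphism to $\Z[1/N]$ for some $N\geq1$.
\end{lemma}

\begin{proof}
The rank of $\A_0$ is $\deg\Delta_K\geq2$. For $k\geq1$, the rank of $\A_k$ over the group ring of the infinite group $\Gamma_k^{(1)}$ is at least $\deg\Delta_K-1$, by \cite[Thm.~5.4]{C}. This proves the first assertion.

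Put $H=G^{(1)}$, so that $\A_k=H^{(k)}/H^{(k+1)}$ and $H_2(H)=0$. Choose a free group $F$ and a map $F\to H$ inducing an isomorphism on $H_1(-;\Q)$. By Stallings' theorem \cite[Thm.~7.3]{St}, it induces injections $F/F_j\to H/H_j$, where subscripts denote the rational lower central series. Since $F$ is nonabelian and $\bigcap F_j=1$, there is a least $j$ for which $H^{(k)}$ has nontrivial image $Y$ in $H/H_j$. Then $Y\subset H_{j-1}/H_j$, so $Y$ is a torsion-free abelian quotient of $\A_k$.

Let $N$ be the absolute value of the leading coefficient of $\Delta_K$. Then $\A_0\otimes\Z[1/N]$ is finitely generated over $\Z[1/N]$. The lower central quotients of the nilpotent group $H/H_j$ are quotients of tensor powers of $\A_0$. Hence $Y\otimes\Z[1/N]$ is also finitely generated, and so is a nonzero free $\Z[1/N]$-module.
\end{proof}

\begin{proposition}\label{complex}
Let $k\geq2$ and $\Delta_K\neq1$. Every isomorphism $\A_k(K)\cong\A_k(K')$ is induced by a chain homotopy equivalence $h\colon C_*(E;R_k)\to C_*(E';R_k)$. If $\Bl_k(K)\cong\Bl_k(K')$, then $\Bl_i(K)\cong\Bl_i(K')$ for all $i\leq k$.
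\end{proposition}

\begin{proof}
Identify $\Gamma_k$ with $\Gamma_k'$ by $\theta$, and write $R=R_k$ and $C=C_*(E;R)$. The abelian normal subgroup $\A_{k-1}$ of $\Gamma_k$ contains $\Z^s$ for every $s$, and $H^i(\Z^s;R)=0$ for $i<s$. Two applications of the Lyndon--Hochschild--Serre spectral sequence give $\Ext_R^*(\Z,R)=H^*(\Gamma_k;R)=0$. In the derived category $\mathbf D$ of $R$ there is a triangle $\A_k[1]\to C\to\Z$. Hence, for every finite free complex $X$, restriction is a bijection
\begin{equation}\label{universal}
\Hom_{\mathbf D}(C,X)\cong\Hom_{\mathbf D}(\A_k[1],X).
\end{equation}
The same holds for $C'$. So $\phi$ and $\phi^{-1}$ extend uniquely to homotopy classes of chain maps, and these are mutually inverse by uniqueness. This gives $h$.

The kernel of $e_k$ is $H^1(\Gamma_k;\KK_k/R)$. It vanishes, because $H^2(\Gamma_k;R)=0$ and $H^1(\Gamma_k;\KK_k)\subset H^1(E;\KK_k)=0$. So if $\phi$ preserves the forms, then $b_k=h^*b_k'h_*$. Now $b_k$ is induced by the duality chain map $\delta\colon C\to C^{3-*}$. By \eqref{universal}, $H^i(E;R)=\Ext^{i-1}_R(\A_k,R)=0$ for $i\leq1$. Thus $C^{3-*}\simeq D_k[1]$, and by \eqref{universal} a chain map $C\to C^{3-*}$ is determined up to homotopy by its effect on $H_1$. Therefore $\delta\simeq h^*\delta'h$. Changing coefficients to $R_i$ gives $b_i=h^*b_i'h_*$, as required.
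\end{proof}

\section{The Effect of Surgery on the Linking Forms}

Call a framed oriented link $c_1\cup\dots\cup c_r\subset E$ \emph{admissible} if it is a trivial link in $S^3$ with framings $\pm1$ and each component is null-homotopic in $E$. Choose lifts $\tilde c_i$ to the contractible universal cover $\widetilde E$. The \emph{linking matrix} is the Hermitian matrix over $\Z G$ with entries
\[
\Lambda_{ik}=\sum_{g\in G}\operatorname{lk}(\tilde c_i,g\tilde c_k)\,g,
\]
where the self-linking of $\tilde c_i$ is given by the framing. Its augmentation is the ordinary linking matrix in $S^3$. The next lemma adapts a familiar construction over $\Z[t^{\pm1}]$; see \cite{Le}, \cite{Ro} and \cite[\S4]{FHMT}.

\begin{lemma}\label{realize}
Every Hermitian matrix over $R_n$ whose augmentation is diagonal with entries $\pm1$ is the image of the linking matrix of an admissible link.
\end{lemma}

\begin{proof}
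Since $\Gamma_n$ is torsion-free, the matrix differs from its augmentation by $X+X^*$, where the entries of $X$ lie in the augmentation ideal. As a two-sided ideal, this is generated by $\mu-1$. Start with a trivial link in a ball in $E$, with the required framings. It suffices to show how to add $X+X^*$ to the linking matrix when $X$ has a single nonzero entry $X_{ik}=\pm g(\mu-1)h$, with $g,h\in G$.

Push fingers of $c_i$ and $c_k$ close to the base point along disjoint arcs. Choose the arcs so that the lifted fingers arriving near the base point of $\widetilde E$ belong to $g^{-1}\tilde c_i$ and $h\tilde c_k$. A small ball now contains three parallel strands, from $c_i$, $c_k$ and $K$. Replace them by the Borromean pure braid in which the first strand follows a commutator of the meridians of the other two. Deleting any strand makes this braid trivial. So the link remains trivial in $S^3$, and its components remain null-homotopic in $E$. Keep the same framing numbers in $S^3$.

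In $\widetilde E$, the curve $g^{-1}\tilde c_i$ has acquired loops around $\mu h\tilde c_k$ and $h\tilde c_k$ of opposite signs. Inverting the commutator reverses both signs. This is the required change in all coefficients except possibly the self-linking numbers. Those are also correct, because they are determined by the other coefficients and the augmentation.
\end{proof}

Surgery on an admissible link returns $S^3$ and changes $K$ into a new knot.

\begin{proposition}\label{surgery}
Let $n\geq1$. Let $K'$ be obtained from $K$ by surgery on an admissible link whose linking matrix has image $\Lambda$ over $R_n$. Suppose that $\Lambda$ is invertible over $R_{n-1}$ and over $\KK_n$, and put $T_\Lambda=R_n^r/R_n^r\Lambda$.
\begin{enumerate}
\item There is a peripheral map $f\colon E'\to E$ inducing an isomorphism on $\Gamma_n$.
\item There is an exact sequence $0\to T_\Lambda\to\A_n(K')\to\A_n(K)\to0$.
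\item There is an isomorphism $\Gamma_{n+1}(K')\cong T_\Lambda\rtimes\Gamma_{n+1}(K)$ taking $\mu',\lambda'$ to $(0,\mu),(0,\lambda)$.
\item For $x,y\in T_\Lambda$ we have $\Bl_n'(x,y)=\varepsilon\,y\Lambda^{-1}x^*$, where $\varepsilon$ is a universal sign.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W$ be the trace of the surgery on $E$. The attaching circles are null-homotopic, so the projection $E\times I\to E$ extends to a retraction of $W\simeq E\vee\bigvee^rS^2$ onto $E$. Let $f$ be its restriction to $E'$. It is peripheral, since each $c_i$ has linking number zero with $K$. With coefficients in $R_k$, both $H_2(W)$ and $H_2(W,E')$ are free of rank $r$, and the map between them is given by the linking matrix. Hence for $k\leq n$ we have an exact sequence
\[
R_k^r\xrightarrow{\ \Lambda\ }R_k^r\to H_1(E';R_k)\xrightarrow{f_*}H_1(E;R_k)\to0.
\]
If $f$ induces an isomorphism on $\Gamma_k$ and $k<n$, then it does so on $\A_k$, and therefore on $\Gamma_{k+1}$. This proves (1) by induction, and the case $k=n$ gives (2).

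For (3), use coefficients in $R_n$ and write $\partial$ for the boundary torus. Since $f$ has degree one, $f_*\colon H_*(E',\partial)\to H_*(E,\partial)$ is split surjective \cite[Lemma~2.2]{W}. So $H_2(W,\partial)=H_2(E,\partial)\oplus R_n^r$ is spanned by $R_n^r$ and the image of $H_2(E',\partial)$. The sequence of the triple $(W,E',\partial)$ now identifies $T_\Lambda$ with the kernel of $f_*$ on $H_1(E',\partial)$. Thus there is a linear retraction $\rho\colon H_1(E',\partial)\to T_\Lambda$. For $g\in\pi_1E'$, let $[g]\in H_1(E',\partial)$ be the class of its based lift. Then $[gh]=[g]+g[h]$ and $[\mu']=[\lambda']=0$. So $g\mapsto(\rho[g],f_*g)$ defines a homomorphism $\Gamma_{n+1}'\to T_\Lambda\rtimes\Gamma_{n+1}$. It is the identity on $T_\Lambda$, which is the kernel of the surjection $\Gamma_{n+1}'\to\Gamma_{n+1}$. Hence it is an isomorphism.

For (4), the generators of $T_\Lambda$ are the meridians $m_i$ of the $\tilde c_i$. Take a $2$-chain bounded by $\tilde c_i$, remove its intersection with a thin neighborhood of the lifted link, and cap the framing curve with a surgery disk. This gives a chain $\alpha_i$ with $\partial\alpha_i=-\sum_k\Lambda_{ik}m_k$. Its equivariant intersection number with a copy of $m_k$ outside that neighborhood is $\delta_{ik}$. Over $\KK_n$, the curve $m_i$ bounds $-\sum_l(\Lambda^{-1})_{il}\alpha_l$, and the formula follows.
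\end{proof}

\section{Reducing from $\A_n$ to Its Cyclotomic Torsion}\label{reducing}

Fix $n\geq1$ and a knot $K$ with $\Delta_K\neq1$. Write $\Gamma=\Gamma_n$ and $R=R_n$. The group $B=\Gamma^{(n)}=\A_{n-1}$ is a characteristic, torsion-free abelian subgroup of $\Gamma$, which we write multiplicatively. By Lemma~\ref{abelian}, we may choose $\eta\in B$ and a homomorphism $\chi\colon B\to\Z[1/N]$ with $\chi(\eta)\neq0$. Enlarge $N$ so that $6\mid N$. Let $\OO$ be the orbit of $\eta$ under $\Aut(B)$. It is invariant under inversion and under $\Aut(\Gamma)$.

For a prime $\ell\nmid N$, put $m=N\ell$ and $p(t)=t^{-\deg\Phi_m/2}\Phi_m(t)$, where $\Phi_m$ is the cyclotomic polynomial. Then $p(t^{-1})=p(t)$, and $p(1)=1$ because $m$ is not a prime power. Call an element of $\Z B$ \emph{$\xi$-regular} if it acts injectively on $\Z B/(p(\xi))$.

\begin{lemma}\label{regular}
\textup{(1)} If $\xi,\xi'\in\OO$ and $\xi'\neq\xi^{\pm1}$, then $p(\xi')$ is $\xi$-regular.

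\textup{(2)} Let $0\neq u\in\Z B$. If $\ell$ is large enough, then $u$ is $\xi$-regular for every $\xi\in\OO$.
\end{lemma}

\begin{proof}
Given $u\in\Z B$ and $\xi\in\OO$, choose a finitely generated subgroup $B_0=\langle\omega\rangle\times B_1$ of $B$ containing the support of $u$, with $\xi=\omega^a$. Write $u=\sum_{b\in B_1}u_b(\omega)b$. The ring $\Z B/(p(\xi))$ is free over $\Z B_0/(p(\xi))$. The latter embeds in $\prod_z\mathbb C[B_1]$ by $\omega\mapsto z$, where $z$ runs over the complex numbers for which $z^a$ has order $m$. So $u$ is $\xi$-regular if some $u_b$ vanishes at none of these $z$. This holds in particular if some $u_b$ is a nonzero monomial. Note that for these $z$,
\begin{equation}\label{valuation}
v_q(\operatorname{ord}z)=v_q(m)+v_q(a)\quad\text{for every prime }q\mid m.
\end{equation}

Next, if $\omega^a$ and $\omega^{a'}$ both lie in $\OO$, then $a'/a$ is a unit of $\Z[1/N]$. To see this, we may assume $\omega^a=\eta$. If $\alpha\in\Aut(B)$ takes $\eta$ to $\omega^{a'}$, then $(a'/a)^i\chi(\eta)=\chi(\alpha^i\eta)\in\Z[1/N]$ for all $i\in\Z$, which proves the claim.

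For (1), take $u=p(\xi')$ and $\xi'\in B_0$. If $\xi'\notin\langle\omega\rangle$, the nonzero $u_b$ are monomials. Otherwise $\xi'=\omega^{a'}$ with $a'\neq\pm a$, so $v_q(a')\neq v_q(a)$ for some prime $q\mid N$. By \eqref{valuation}, $z^a$ and $z^{a'}$ cannot both have order $m$.

For (2), the nonzero $u_b$ are monomials unless $\xi$ lies on one of the finitely many lines of $B\otimes\Q$ spanned by quotients of distinct elements of the support of $u$. Fix such a line that meets $\OO$, and an element $\xi_0\in\OO$ on it. After multiplying $u$ by an element of $B$, the part of $u$ supported on this line is nonzero. Write it as $u_0(\omega_0)$, where $u_0$ is a Laurent polynomial and $\xi_0$ is a power of $\omega_0\in B$. These choices do not depend on $\ell$. For any $\xi\in\OO$ on the line, take $B_0$ to contain $\omega_0=\omega^c$. The claim, applied to $\xi$ and $\xi_0$, gives $v_\ell(c)\leq v_\ell(a)$. By \eqref{valuation}, the order of $z^c$ is divisible by $\ell$. For large $\ell$, no such root of unity is a zero of $u_0$.
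\end{proof}

\begin{proposition}\label{notorsion}
If $\ell$ is large enough, then $p(\xi)$ acts injectively on $\A_n(K)$ for every $\xi\in\OO$.
\end{proposition}

\begin{proof}
The module $\A_n(K)$ lies in the cokernel of $\partial_2\colon C_2\to C_1$, which is right multiplication by a matrix $M$ over $R$. Since $\partial_2$ is injective, $M$ has a right inverse over $\KK_n$. Clearing denominators gives a matrix $M_1$ over $R$ and $0\neq s\in R$ with $MM_1=sI$. Write $s=\sum s_gg$, where $g$ runs over coset representatives for $B$ and $s_g\in\Z B$. By Lemma~\ref{regular}(2), for large $\ell$ every nonzero $s_g$ is $\xi$-regular for every $\xi\in\OO$. The same then holds for all conjugates of these $s_g$.

We claim that right multiplication by $s$ is injective on $R/p(\xi)R$. Represent a nonzero class by $y=\sum y_hh$, where every nonzero $y_h$ lies outside $p(\xi)\Z B$. The group $\Gamma/B$ is poly-(torsion-free abelian), hence left-orderable, and so has the unique product property. Thus some coset $hgB$ arises from exactly one pair with $y_h\neq0$ and $s_g\neq0$. The component of $ys$ in that coset is $y_h(hs_gh^{-1})hg$, which is not in $p(\xi)R$. This proves the claim.

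Now suppose that $x\in C_1$ and $p(\xi)x=yM$. Then $ys=p(\xi)xM_1$, so $y=p(\xi)y_1$ by the claim. Since $R$ is a domain, $x=y_1M$.
\end{proof}

We fix such a prime $\ell$, and with it the polynomial $p$.

\section{Relating $\Bl_n$ to a Definite Lattice}\label{lattices}

Let $\zeta$ be a primitive $m$th root of unity. For $\xi\in\OO$, define an additive map $\tau_\xi\colon R\to\Z$ by $\tau_\xi(\xi^i)=\Tr_{\Q(\zeta)/\Q}(\zeta^i)$ and $\tau_\xi(g)=0$ for $g\in\Gamma\setminus\langle\xi\rangle$. It vanishes on $p(\xi)R$.

\begin{definition}
Let $K'$ be a knot with an identification $\Gamma_n(K')=\Gamma$. For $\xi\in\OO$, put
\[
\LL(K',\xi)=\{x\in\A_n(K'):p(\xi)x=0\},\qquad
\langle x,y\rangle=\tau_\xi(p(\xi)\beta),
\]
where $\beta\in\KK_n$ represents $\Bl_n'(x,y)$.
\end{definition}

Here $p(\xi)\beta$ lies in $R$ and is well defined modulo $p(\xi)R$. An isomorphism $(\theta,\phi)$ between the forms $\Bl_n$ of two such knots $K',K''$ restricts to an isometry
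\begin{equation}\label{invariance}
\LL(K',\xi)\cong\LL(K'',\theta\xi).
\end{equation}
Call $\xi,\xi'\in\OO$ \emph{equivalent} if $\xi'$ is conjugate in $\Gamma$ to $\xi^{\pm1}$. Equivalent elements give isometric lattices, since inverting $\xi$ changes nothing and multiplication by $g$ carries $\LL(K',\xi)$ isometrically to $\LL(K',g\xi g^{-1})$.

The ring $S_\xi=\Z B/(p(\xi))$ is a direct sum of copies of $\Z[\zeta]$ indexed by $B/\langle\xi\rangle$. If $a\in S_\xi$ has components $a_b$, then
\begin{equation}\label{norm}
\|a\|^2:=\tau_\xi(a\bar a)=\sum_b\Tr(a_b\bar a_b)\geq\#\{b:a_b\neq0\}.
\end{equation}
For an $r\times r$ Hermitian matrix $H$ over $\Z B$, let $\LL_\xi(H)$ be $S_\xi^r$ with the form $\tau_\xi(yHx^*)$.

\begin{proposition}\label{compute}
Let $\eta_1,\dots,\eta_d\in\OO$ be pairwise inequivalent, and let $H_1,\dots,H_d$ be invertible Hermitian matrices over $\Z B$. Let $K'$ be obtained as in Proposition~\ref{surgery}, with $\Lambda$ the block sum of the matrices $p(\eta_i)H_i^{-1}$. If $\xi$ is equivalent to $\eta_i$, then $\LL(K',\xi)$ is a nonempty orthogonal sum of copies of $\LL_{\eta_i}(\varepsilon H_i)$. For all other $\xi\in\OO$ it is zero.
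\end{proposition}

\begin{proof}
By Propositions~\ref{surgery}(2) and~\ref{notorsion}, $\LL(K',\xi)$ lies in
\[
T_\Lambda=\bigoplus_i\bigl(R/Rp(\eta_i)\bigr)^{r_i}=\bigoplus_i\bigoplus_{g\in\Gamma/B}gS_{\eta_i}^{r_i},
\]
where $r_i$ is the size of $H_i$. On the summand $gS_{\eta_i}^{r_i}$, the element $p(\xi)$ acts as $p(g^{-1}\xi g)$. This is zero if $g^{-1}\xi g=\eta_i^{\pm1}$, and is injective otherwise by Lemma~\ref{regular}(1). So we may assume $\xi=\eta_i$, and then $\LL(K',\xi)$ is the sum of those $gS_\xi^{r_i}$ for which $g$ normalizes $\langle\xi\rangle$. Conjugation by such a $g$ preserves $p(\xi)$ and $\tau_\xi$. By Proposition~\ref{surgery}(4), $\langle gx,hy\rangle=\varepsilon\tau_\xi(hyH_ix^*g^{-1})$. This is zero if $gB\neq hB$, and is $\varepsilon\tau_\xi(yH_ix^*)$ if $g=h$.
\end{proof}

For a definite lattice $\LL$, possibly of infinite rank, let $\gamma(\LL)\leq\infty$ be the least $c\geq0$ such that the vectors with $|\langle x,x\rangle|\leq c$ generate $\LL$ as an abelian group. Projection to an orthogonal summand does not increase norms. Hence a nonempty orthogonal sum of copies of $\LL$ has the same value of $\gamma$ as $\LL$.

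For $s=\bar s\in\Z B$, consider
\[
H(s)=\begin{pmatrix}\frac12(I+X^2)&X\\X&2I\end{pmatrix},\qquad
X=\begin{pmatrix}1+s&s\\s&1+s\end{pmatrix}.
\]
This $4\times4$ matrix has entries in $\Z B$ and determinant one. It is due to Quebbemann and was used in \cite{HT,FHMT}. Infinitely many forms over $\Z[t^{\pm1}]$ are obtained in \cite{FHMT} by putting $s=t^b+t^{-b}$, but varying $b$ does not change $\gamma$. We make a different substitution. Choose $\nu\in B$ of infinite order modulo $\langle\eta\rangle$, as we may by Lemma~\ref{abelian}, and put
\[
s_j=\sum_{i=1}^j\bigl(2-\nu^{4^i}-\nu^{-4^i}\bigr).
\]

\begin{lemma}\label{growth}
The lattice $\LL_j=\LL_\eta(H(s_j))$ is positive definite, and $j/3\leq\gamma(\LL_j)<\infty$.
\end{lemma}

\begin{proof}
Write $S=S_\eta$ and $s=s_j$. For $x=(u,v)$ with $u,v\in S^2$, we have
\[
2\langle x,x\rangle=\|u\|^2+\|uX+2v\|^2.
\]
So the lattice is positive definite. It is generated by the $B$-translates of the four basis vectors, and translation preserves norms. Hence $\gamma(\LL_j)<\infty$.

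Let $w(a)$ be the number of nonzero components of $a$ in $S/2S$. Suppose that $u=(a,b)$ and that $c=a+b\notin2S$. The first entry of $uX+2v$ is $a+sc$ modulo $2$. By \eqref{norm},
\[
2\langle x,x\rangle\geq w(a)+w(b)+w(a+sc)\geq\max\{w(c),w(sc)\}.
\]
A nonzero integer is a difference of two elements of $\{\pm4^i\}$ in at most two ways. So two distinct translates in $B/\langle\eta\rangle$ of the support of $s$ modulo $2$ have at most two points in common. Each of the $w(c)\geq1$ components of $c$ contributes to $sc$ a term whose support modulo $2$ is such a translate, with $2j$ points. Counting the points of one translate that lie in no other gives $w(sc)\geq2j-2(w(c)-1)$. Thus $2j\leq w(sc)+2w(c)\leq6\langle x,x\rangle$. All vectors of norm less than $j/3$ therefore lie in the proper subgroup defined by $a+b\in2S$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $F=\left(\begin{smallmatrix}I&0\\I&I\end{smallmatrix}\right)$, so that $H(0)=FF^*$. Put
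\[
H_j=F^{-1}H(s_j)(F^*)^{-1},\qquad\Lambda_j=p(\eta)H_j^{-1}.
\]
The matrix $\Lambda_j$ is Hermitian, is invertible over $\KK_n$, and becomes the identity over $R_{n-1}=\Z[\Gamma/B]$. Let $K_j$ be a knot obtained from it by Lemma~\ref{realize} and surgery. The module $T_{\Lambda_j}=(R/Rp(\eta))^4$ does not depend on $j$, so Proposition~\ref{surgery}(3) gives (1). Proposition~\ref{surgery}(1) and Lemma~\ref{natural} give (2).

By Proposition~\ref{compute}, $\LL(K_j,\eta)\neq0$, and every nonzero $\LL(K_j,\xi)$ is, up to the sign $\varepsilon$, an orthogonal sum of copies of $\LL_j$. So by \eqref{invariance}, $\Bl_n(K_j)\cong\Bl_n(K_l)$ implies $\gamma(\LL_j)=\gamma(\LL_l)$. By Lemma~\ref{growth}, we may pass to a subsequence on which these numbers are distinct. This gives (3) for $i=n$, and Proposition~\ref{complex} gives it for $i>n$. Finally, replace each $K_j$ by the hyperbolic knot of Proposition~\ref{hyperbolic}. By Lemma~\ref{natural}, this preserves (1)--(3).
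\end{proof}

The next construction is modeled on the square and granny knots. The use of a curve deep in the derived series to create chirality comes from \cite{C}.

\begin{proof}[Proof of Theorem~\ref{samegroup}]
Let $J$ be the figure-eight knot, and let $\iota$ be an orientation-reversing homeomorphism of $S^3$ that preserves $J$ and reverses its orientation. It induces an automorphism $\iota_*$ of the group $G_J$ that fixes $\mu$. Let $K$ be the connected sum of $d$ copies of $J$. Its group is the amalgam of $d$ copies of $G_J$ along $\langle\mu\rangle$, and it retracts onto each copy by abelianizing the others.

Choose $\eta_0\in\A_{n-1}(J)$ with nonzero image under a homomorphism to some $\Z[1/N]$. Let $\eta_i^+$ and $\eta_i^-$ be the copies of $\eta_0$ and $\iota_*\eta_0$ in the $i$th factor. Using the first retraction, we may take $\eta=\eta_1^+$ in Section~\ref{reducing}; let $p$ be the resulting polynomial. Permuting the factors and applying $\iota_*$ to them are automorphisms of the group of $K$, so all $\eta_i^\pm$ lie in $\OO$. The retractions show that elements with different subscripts are inequivalent.

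By Lemma~\ref{realize}, there is an admissible curve $c$ in the exterior of $J$ with linking matrix $(p(\eta_0))$ over $\Z\Gamma_n(J)$. Let $L$ be the knot obtained by surgery on $c$. The curve $\iota(c)$ has linking matrix $(-p(\iota_*\eta_0))$, and surgery on it gives the reversed mirror image $-L$. For $0\leq j\leq d$, let $K_j$ be the sum of $j$ copies of $L$ and $d-j$ copies of $-L$. The groups of $L$ and $-L$ are isomorphic by an isomorphism preserving the meridian, so all $K_j$ have the same group.

The knot $K_j$ is obtained from $K$ by surgery on an admissible link with one component in each summand. The components are null-homotopic in their own summands, so over $R$ the linking matrix is
\[
\operatorname{diag}\bigl(p(\eta_1^+),\dots,p(\eta_j^+),-p(\eta_{j+1}^-),\dots,-p(\eta_d^-)\bigr).
\]
Hence $\Bl_i(K_j)\cong\Bl_i(K)$ for $i<n$. By Proposition~\ref{compute}, there are exactly $j$ equivalence classes of $\xi\in\OO$ for which $\LL(K_j,\xi)$ is nonzero and definite of sign $\varepsilon$. By \eqref{invariance}, this number is an invariant of $\Bl_n(K_j)$. Proposition~\ref{complex} deals with $i>n$.
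\end{proof}

\section{Recovering $\Bl_n$ from the Peripheral Structure}

In this section $k\geq1$, $\Gamma=\Gamma_k$, $R=R_k$ and $C=C_*(E;R)$. Let $P=P_k$ be the image of $\pi_1\partial E$ in $\Gamma$, and let $I_P$ be the kernel of the augmentation $\Z[\Gamma/P]\to\Z$. Consider the boundary map
\[
\pi\colon D_k\cong H_1(E,\partial E;R)\to H_0(\partial E;R)=\Z[\Gamma/P].
\]
Its kernel is $b_k(\A_k)$ and its image is $I_P$. Up to a universal sign, $\pi$ is also the restriction $H^2(E;R)\to H^2(\partial E;R)$ followed by Poincar\'e duality on $\partial E$. We show that $\pi$ determines the linking form one order lower.

\begin{lemma}\label{boundary}
Suppose that $\Gamma_k(K')$ is identified with $\Gamma$, and that $h\colon C\to C'$ is a chain homotopy equivalence inducing the identity on $H_0=\Z$. Suppose that $\pi'=\vartheta\pi h^*$ for an $R$-linear map $\vartheta\colon\Z[\Gamma/P]\to\Z[\Gamma/P']$. Then $\Bl_{k-1}(K)=c\,\Bl_{k-1}(K')$, where $c\in\Z$ is the augmentation of $\vartheta(P)$.
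\end{lemma}

\begin{proof}
Both forms are defined on the subgroup $A=\A_{k-1}$ of $\Gamma$. Passing to $A$-coinvariants changes coefficients from $R$ to $R_{k-1}$. The identification of $H_1(C_A)$ with $A=\Tor_1^R(R_{k-1},\Z)$ is induced by the augmentation $C\to\Z$. So $h$ induces the identity on $A$.

We have $(D_k)_A=D_{k-1}$, since this is top-dimensional cohomology. The map $\A_k\to\A_{k-1}$ induced by the covering projection is zero. Taking coinvariants in $\A_k\to D_k\to I_P\to0$ therefore gives an isomorphism $\bar\pi\colon D_{k-1}\to(I_P)_A$. A loop representing $a\in A$ lifts to a path in the $\Gamma$-cover that joins the boundary components $P$ and $aP$. Hence
\[
\bar\pi\,b_{k-1}(a)=[(a-1)P].
\]
The same holds for $K'$. Since $\vartheta(P)-cP'\in I_{P'}$, the elements $(a-1)\vartheta(P)$ and $c(a-1)P'$ have the same class in $(I_{P'})_A$. Thus $\bar\pi'(h^*)^{-1}b_{k-1}(a)=c\,\bar\pi'b_{k-1}'(a)$. It follows that $b_{k-1}=c\,h^*b_{k-1}'$, and the naturality of $e_{k-1}$ finishes the proof.
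\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}\textup{(a)}]
Put $k=n+1$. Identify $\Gamma_{k+1}$ with $\Gamma_{k+1}'$, and identify the oriented tori $\partial E$ and $\partial E'$ by their meridians and longitudes. Then $E$ and $E'$ map to $X=K(\Gamma_{k+1},1)$ by maps that are homotopic on the boundary. Let $Y$ be the two-term complex
\[
C_1(X;R)/\partial C_2(X;R)\to C_0(X;R).
\]
Its homology is $\A_k$ in degree one and $\Z$ in degree zero. So the induced maps $C\to Y\leftarrow C'$ are quasi-isomorphisms. Maps from finite free complexes lift through quasi-isomorphisms, uniquely up to homotopy. We obtain a chain homotopy equivalence $h\colon C\to C'$ that commutes, up to homotopy, with the maps from $C_*(\partial E;R)$. It is the identity on $H_0$, and $\pi'=\pi h^*$ by the second description of $\pi$. Now apply Lemma~\ref{boundary} with $\vartheta=1$.
\end{proof}

The peripheral hypothesis can be replaced by a vanishing condition.

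\begin{proposition}\label{criterion}
Let $k\geq2$ and $\Delta_K\neq1$. Suppose that $\A_k(K)\cong\A_k(K')$ and
\[
H^1(E;\Q[\Gamma_k/P_k])=0=H^1(E';\Q[\Gamma_k'/P_k']).
\]
Then $\Bl_{k-1}(K)\cong\pm\Bl_{k-1}(K')$.
\end{proposition}

\begin{proof}
Take $h$ as in Proposition~\ref{complex}, changing its sign if necessary so that it is the identity on $H_0$. The sets $\Gamma/P$ and $\Gamma/P'$ are infinite, so $(\Q/\Z)[\Gamma/P']$ has no nonzero invariants. Hence $H^1(E';V)=0$ for $V=\Z[\Gamma/P']$. Using $h$, we get $H_2(E,\partial E;V)\cong H^1(E;V)=0$. So $H_2(\partial E;V)\to H_2(E;V)$ is onto.

For a finite $2$-complex, $H_2(-;V)$ is naturally isomorphic to $\Hom_R(H^2(-;R),V)$. Therefore every homomorphism $D_k\to V$ factors through $\pi$. In particular, $\pi'=\vartheta\pi h^*$ for some $\vartheta$. By symmetry, $\pi h^*=\vartheta'\pi'$ for some $\vartheta'$. The map $\vartheta'\vartheta-1$ vanishes on $I_P$, so its image consists of invariants of $\Z[\Gamma/P]$ and is zero. Thus the integer $c$ of Lemma~\ref{boundary} is $\pm1$.
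\end{proof}

\section{Knots Resembling the Figure-Eight Knot}

We now verify the vanishing condition in the cases needed for Theorem~\ref{sharp}(b). For a subgroup $H\subset G$ and an $H$-module $W$, write $\Ind_H^GW=\bigoplus_{x\in G/H}xW$. We shall use the standard fact that the powers of the augmentation ideal of $\Q[A]$ intersect in zero when $A$ is torsion-free abelian.

\begin{lemma}\label{filtration}
Let $H$ have infinite index in a finitely generated group $G$. Let $W=W_0\supset W_1\supset\cdots$ be $H$-modules with $\bigcap W_i=0$. If $H^1(G;\Ind_H^G(W_i/W_{i+1}))=0$ for all $i$, then $H^1(G;\Ind_H^GW)=0$.
\end{lemma}

\begin{proof}
Let $d\colon G\to\Ind W$ be a derivation. By induction, $H^1(G;\Ind(W/W_i))=0$. So there are $v_i\in\Ind W$ with $d(g)\equiv(g-1)v_i$ for all $g$, where congruences are modulo $\Ind W_i$. In the Schreier graph of $G/H$ for a finite generating set, delete the finitely many edges $(x,sx)$ for which the component $d(s)_{sx}$ is nonzero. Along every remaining edge, $(v_i)_{sx}\equiv s(v_i)_x$. Since $v_i$ has finite support, $v_i\equiv0$ on each infinite component. The other components form a finite set $Y$ that does not depend on $i$.

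Fix $x_0\notin Y$, and for $x\in Y$ choose $g_x$ with $g_xx=x_0$. Then $(v_i)_x\equiv g_x^{-1}d(g_x)_{x_0}$. So $v=\sum_{x\in Y}g_x^{-1}d(g_x)_{x_0}$ is congruent to $v_i$ for every $i$, and $d(g)=(g-1)v$.
\end{proof}

Say that $K$ has \emph{property $(V_k)$} if $H^1(G;\Ind_{P_k}^{\Gamma_k}W)=0$ for every $\Q[P_k]$-module $W$.

\begin{lemma}\label{quadratic}
If $\Delta_K=t^2-3t+1$, then $\pi_1\partial E$ injects into $\Gamma_2$, and $H^1(G;\Q[\Gamma_2/P_2])=0$.
\end{lemma}

\begin{proof}
Here $\A_0\cong\Z^2$, and $\mu$ acts on it without nonzero periodic points. Let $\mathfrak a$ be the augmentation ideal of $\Z[\A_0]$. Since $H_2(G^{(1)})=0$, the five-term exact sequence gives $\A_1/\mathfrak a\A_1\cong H_2(\A_0)=\Z$. Let $M$ be the infinite cyclic cover of the zero surgery on $K$. The five-term sequence for $\pi_1M$ identifies $\A_1/(\mathfrak a\A_1+\Z\lambda)$ with the cokernel of $H_2(M)\to H_2(\A_0)$. By Milnor duality \cite{M}, the cup product on $H^1(M;\mathbb F_q)=H^1(\A_0;\mathbb F_q)$ is nonsingular for every prime $q$. So that map is onto modulo every prime, and hence onto. Thus $\lambda$ generates $\A_1/\mathfrak a\A_1\cong\Z$. It follows that $\Z\lambda$ is an infinite cyclic direct summand of the abelian group $\A_1$, which proves the first assertion.

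Next we prove $(V_1)$. Here $P_1=\langle\mu\rangle$, and the induced module is $V=\Q[\A_0]\otimes W$. A derivation $d\colon G\to V$ induces a module homomorphism $\psi\colon\A_1\to V$. The element $\psi(\lambda)$ is fixed by $\mu$, so it lies in $1\otimes W$. It also lies in $\mathfrak aV$, since $d$ is a homomorphism modulo $\mathfrak aV$ on $G^{(1)}$ and $\lambda\in G^{(2)}$. So $\psi(\lambda)=0$. Then $\psi(\A_1)=\mathfrak a\psi(\A_1)\subset\bigcap\mathfrak a^iV=0$, and $d$ factors through $\Gamma_1$. Since $V$ is free over $\Q[\Z^2]$, we have $H^i(\A_0;V)=0$ for $i\leq1$. Hence $H^1(\Gamma_1;V)=0$, and $d$ is inner.

Finally, $\Q[\Gamma_2/P_2]$ is induced from the module $\Q[\A_1/\Z\lambda]$ over $H=\langle\mu\rangle G^{(2)}$. Filter this module by the powers of its augmentation ideal. They intersect in zero, since $\A_1/\Z\lambda$ is torsion-free, and $G^{(2)}$ acts trivially on the successive quotients. The result follows from $(V_1)$ and Lemma~\ref{filtration}.
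\end{proof}

\begin{lemma}\label{anosov}
If $K$ is the figure-eight knot and $H=\langle\mu\rangle G^{(2)}$, then $H^1(G;\Ind_H^GW)=0$ for every $H$-module $W$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the plane with each point of $\Z^2$ blown up to a boundary circle, and let $\varphi$ be the homeomorphism of $\Sigma$ induced by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. The exterior is the mapping torus of the induced map of $\Sigma/\Z^2$, and the cover $X$ corresponding to $H$ is the mapping torus of $\varphi$. The group in question is the compactly supported cohomology $H^1_c(X;W)$. Since $H^0_c(\Sigma;W)=0$, the Wang sequence identifies it with the monodromy invariants in $H^1_c(\Sigma;W)$.

An invariant class comes from $H_c^1(U;W)$, where $U\subset\Sigma$ lies over a large open rectangle centered at the origin, with sides parallel to the eigenvectors. By invariance it also comes from each of $U_\pm=\varphi^{\pm i}(U)$. The complement of $U_+\cup U_-$ is connected and noncompact, so $H^1_c(U_+\cup U_-;W)$ injects into $H^1_c(\Sigma;W)$. By the Mayer--Vietoris sequence, the class comes from $H^1_c(U_+\cap U_-;W)$. For large $i$, we have $U_+\cap U_-\cong S^1\times[0,1)$, and this group is zero.
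\end{proof}

\begin{lemma}\label{allk}
If $\A_2(K)\cong\A_2(J)$, where $J$ is the figure-eight knot, then $K$ has property $(V_k)$ for all $k\geq2$.
\end{lemma}

\begin{proof}
By Proposition~\ref{complex}, the exteriors of $K$ and $J$ have the same cohomology with coefficients in any $\Gamma_2$-module. Their meridians generate conjugate subgroups of $\Gamma_1$, because $t-1$ is invertible on $\A_0$. So $P_2(K)$ is conjugate into the image of the subgroup $H$ of Lemma~\ref{anosov}. That lemma and transitivity of induction give $(V_2)$.

Assume $(V_k)$ for some $k\geq2$. By Lemma~\ref{quadratic}, $P_{k+1}\to P_k$ is an isomorphism. So the preimage of $P_k$ in $\Gamma_{k+1}$ is $\A_k\rtimes P_{k+1}$, and $\Ind_{P_{k+1}}^{\Gamma_{k+1}}W$ is induced from the module $\Q[\A_k]\otimes W$ over this subgroup. Filter it by the powers of the augmentation ideal of $\Q[\A_k]$. The successive quotients are $P_k$-modules, so Lemma~\ref{filtration} gives $(V_{k+1})$.
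\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}\textup{(b)}]
An isomorphism of the modules $\A_k$ includes one of the groups $\Gamma_k$, and so induces isomorphisms of all lower-order modules. Thus both $K$ and $K'$ satisfy the hypothesis of Lemma~\ref{quadratic} if $n=1$, and that of Lemma~\ref{allk} if $n\geq3$. In either case Proposition~\ref{criterion} applies with $k=n+1$.
\end{proof}

\section{Example}

Let $K$ be a trefoil and $n=1$. Then $B=\A_0\cong\Z^2$. Take $\eta,\nu$ to be a basis, so that $\OO$ is the set of primitive elements. Here we may use the smaller polynomial $p(t)=t-1+t^{-1}$, with $m=6$. Lemma~\ref{regular}(1) holds for it, because primitive elements that are neither equal nor inverse are independent. Proposition~\ref{notorsion} holds because the module $\A_1$ of a fibered knot has no $\Z B$-torsion \cite[Prop.~9.3]{C}.

The knots $K_j$, $j\geq0$, obtained from the matrices $\Lambda_j$ of Section~\ref{lattices} all arise from the trefoil by $+1$-surgery on four-component trivial links. They all have the Blanchfield form of the trefoil, and
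\[
\A_1(K_j)\cong\A_1(K)\oplus\bigl(\Z\Gamma_1/\Z\Gamma_1(\eta-1+\eta^{-1})\bigr)^4.
\]
The lattice $\LL_0$ is an orthogonal sum of hexagonal lattices, so $\gamma(\LL_0)=2$. For $j\geq1$, Lemma~\ref{growth} and the diagonal entries of $H(s_j)$ give $j/3\leq\gamma(\LL_j)\leq2(2j+1)^2$. Hence $\Bl_1(K_j)\ncong\Bl_1(K_l)$ whenever $l>6(2j+1)^2$.

\end{document}
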